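\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\WFh}{\operatorname{WF}_h}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Op}{Op}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Gluing resolvent estimates via a two-by-two system]{Gluing semiclassical resolvent estimates via a two-by-two system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datchev and Vasy which glues a semiclassical resolvent estimate near the trapped set to one near infinity. Splitting the data with a characteristic function turns the resolvent equation into a $2\times2$ linear system. A sign test along the Hamilton flow shows that its Schur complement is $I+\Oh(h^\infty)$. This replaces the iterated parametrix by an exact formula for the resolvent.
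\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof, in full generality, of the gluing theorem of Datchev and Vasy \cite[Theorem 2.1]{DV}. It is usually applied in the following form.

\begin{thm}\label{t:intro}
Let $P$ be a semiclassical Schr\"odinger operator on a manifold with convex ends. Let $P_0$ and $P_1$ be models for $P$ near infinity and near the compact core $K$, satisfying the assumptions of \S\ref{s:main} on a set $D$ of spectral parameters. Suppose that on $D$ the weighted resolvent of $P_0$ is $\Oh(h^{-1})$ and that of $P_1$ is bounded by $a_1$. Then, for small $h$, the weighted resolvent of $P$ continues to $D$ and is bounded there by $Ca_1$. Moreover
\[
\|\one_K(P-\lambda)^{-1}\one_K-\one_K(P_1-\lambda)^{-1}\one_K\|=\Oh(h^\infty),\qquad\lambda\in D.
\]
\end{thm}

The general statement, Theorem~\ref{t:main} below, allows any polynomial bound $a_0$ for the model at infinity and gives the bound $Ch^2a_0^2a_1$.

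Such a result is useful because trapping and infinity are studied by different methods. Estimates at hyperbolic or normally hyperbolic trapped sets, like those of Nonnenmacher--Zworski \cite{NZ} and Wunsch--Zworski \cite{WZ}, are proved with a convenient choice of infinity. Estimates at other infinities, like those of Vasy \cite{V} for asymptotically hyperbolic ends, are proved first without trapping. Gluing combines the two without reopening either proof.

Datchev and Vasy start from a parametrix $F$ built from a smooth partition of unity and two further cutoffs, with $(P-\lambda)F=I+A_0+A_1$. The errors are large, so they iterate, arriving at $F(I-A_0-A_1+A_1A_0)$. The remainder is then controlled by the estimate $A_0A_1=\Oh(h^\infty)$. They derive this through three lemmas, which involve splicing bicharacteristics of the two models and the Banach--Steinhaus theorem. The method was adapted to cusps by Datchev \cite{D} and to cylindrical ends by Christiansen--Datchev \cite{CD}. Other gluing arguments are available in special settings, for example that of Christianson \cite{C} in dimension one and that of Wang \cite{W} for real energies and Cardoso--Vodev ends. We know of no second proof of the general theorem.

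Our main point is that the partition of unity should be sharp. If the data are divided along a hypersurface, then the error made by each model lies entirely on the other model's side. Solving $(P-\lambda)u=f$ thus amounts to inverting
\[
\begin{pmatrix}I&A_1\\A_0&I\end{pmatrix}
\]
on an orthogonal direct sum, which is done by eliminating one unknown. There are two smooth cutoffs, no iteration, and one lemma, $A_0A_1=\Oh(h^\infty)$. Its proof comes down to asking whether a single point of phase space is moving inward or outward.

The insight behind that lemma, that a wave which has left the core cannot return, is due to Datchev and Vasy, as is the use of the outgoing conditions to trace wave front sets backward. Sharp splittings of $L^2$ are familiar from the black box formalism of Sj\"ostrand--Zworski \cite{SZ} and from the restricted Schwarz methods of Cai--Sarkis \cite{CS}. Block matrices of error operators are used to study Schwarz methods for the Helmholtz equation by Gong et al.\ \cite{G+}; see Galkowski et al.\ \cite{Ga+} for a treatment by propagation of singularities. What is new here is the shorter route to the theorem. From the literature we use only elliptic regularity and the analytic Fredholm theorem.

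The assumptions and the theorem are in \S\ref{s:main}, the proof is in \S\ref{s:proof}, and Theorem~\ref{t:intro} is deduced in \S\ref{s:apps}.

\section{Main theorem}\label{s:main}

We first fix some terminology; see \cite[Appendix E]{DZ} for background. Unmarked norms are $L^2$ norms or $L^2$ operator norms, and $h$ may tend to $0$ along a sequence. A family $u=u_h$ is \emph{polynomially bounded} if $\|u\|=\Oh(h^{-N})$ for some $N$. A point $q$ of the cotangent bundle is outside $\WFh(u)$ if $\Op(a)u=\Oh(h^\infty)$ for some compactly supported symbol $a$ with $a(q)\ne0$. Semiclassical differential operators do not enlarge $\WFh$.

Let $X$ be the interior of a compact manifold with boundary, $x$ a boundary defining function, and $g$ a complete metric on $X$. Let
\[
P=h^2\Delta_g+V,\qquad p=|\xi|_g^2+V,\qquad V\in C^\infty(X;\R).
\]
It is understood that $P$ is essentially self-adjoint, as it is when $V$ is bounded, and we write $R(\lambda)=(P-\lambda)^{-1}$ for $\im\lambda>0$. Put
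\[
X_0=\{0<x<4\},\qquad X_1=\{x>1\},\qquad Y=X_0\cap X_1,\qquad K=\{x\ge4\}.
\]
Fix $E,\Gamma>0$. All bicharacteristics below have energy in $[-E,E]$. We assume that along those of $P$
\begin{equation}\label{e:convex}
\dot x=0\ \Longrightarrow\ \ddot x<0\qquad\text{in }X_0.
\end{equation}

For $j=0,1$, let $X_j'\supset X_j$ be obtained by changing $X$ away from $X_j$. In particular, a curve in $X_0'$ can leave $X_0$ only through $x=4$. Let $P_j$ be a differential operator on $X_j'$, not necessarily self-adjoint, which equals $P$ on $X_j$. Its bicharacteristics are the Hamilton trajectories of the real part of its principal symbol. We assume that
\begin{equation}\label{e:noreturn}
\text{a bicharacteristic of $P_1$ which leaves $X_1$ never reenters it.}
\end{equation}

Let $\rho_j\in C^\infty(X_j')$ be bounded weights, with $\rho_0=1$ on $Y$ and $\rho_1=1$ on $X_1$. Let $\rho$ be the function on $X$ which equals $\rho_j$ on $X_j$. We assume that for small $h$ the weighted resolvents
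\begin{equation}\label{e:S}
S_j=S_j(\lambda)=\rho_j(P_j-\lambda)^{-1}\rho_j
\end{equation}
continue from the upper half plane to a set $D=D(h)\subset[-E,E]-i[0,\Gamma h]$. This means that there is a connected open set $\Omega\subset\C$, meeting $\{\im\lambda>0\}$ and with $D\subset\overline\Omega$, such that the $S_j$ are holomorphic on $\Omega$, norm continuous on $\Omega\cup D$, and given by \eqref{e:S} on $\Omega\cap\{\im\lambda>0\}$. Any poles are simply omitted from $\Omega$, and the case $D=[-E,E]+i0$ is included. We assume further that
\begin{equation}\label{e:model}
\|S_j(\lambda)\|\le a_j=a_j(h,\lambda),\qquad h^{-1}\le a_j\le Ch^{-N},\qquad\lambda\in D.
\end{equation}

\begin{defn}\label{d:out}
Let $q\in T^*Y$, and let $\gamma_-$ be the backward $P_j$-bicharacteristic from $q$. We call $S_j$ \emph{outgoing at $q$} if, whenever $h\to0$ and $\lambda\to p(q)$ with $\lambda\in D$, we have
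\[
\WFh(u)\cap\gamma_-=\emptyset\ \Longrightarrow\ q\notin\WFh(S_ju)
\]
for all polynomially bounded $u$ supported in a fixed compact subset of $X_j\cap X_1$ that does not contain the base point of $q$.
\end{defn}

The last two assumptions are:
\begin{enumerate}
\item[(0-OG)] $S_0$ is outgoing at every $q\in T^*Y$.
\item[(1-OG)] $S_1$ is outgoing at every $q\in T^*Y$ for which $\gamma_-$ avoids $T^*K$.
\end{enumerate}

\begin{rem}
These are the assumptions of \cite[\S2]{DV}, with the outgoing condition in the weak, off-diagonal form used there. The weights equal $1$ on the supports and at the points occurring in Definition~\ref{d:out}. We have spelled out two conventions. One is the meaning of continuation to a set that need not be open. The other is that $\lambda$ may vary with $h$ in the outgoing condition; this uniformity in $\lambda$ is also used at the end of the proof of \cite[Lemma 3.2]{DV}.
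\end{rem}

\begin{thm}[Datchev--Vasy]\label{t:main}
With the above assumptions, there are $h_0,C>0$ such that for $0<h<h_0$ the weighted resolvent $\rho R(\lambda)\rho$ continues analytically to $D$, and
\[
\|\rho R(\lambda)\rho\|\le Ch^2a_0^2a_1,\qquad\lambda\in D.
\]
\end{thm}

Precisely, the continuation is meromorphic on $\Omega$, has no poles in $D$, and extends continuously to the points of $D\cap\partial\Omega$.

\section{Proof of main theorem}\label{s:proof}

We use two standard forms of elliptic regularity. Let $U\subset X$ be open and $L\subset U$ compact. The first is the interior estimate
\begin{equation}\label{e:interior}
\sum_{k\le2}h^k\|\nabla^kw\|_{L^2(L)}\le C\bigl(\|w\|_{L^2(U)}+\|Pw\|_{L^2(U)}\bigr),
\end{equation}
which is the classical estimate for $\Delta_g$ multiplied by $h^2$ and combined with interpolation. The second is microlocal \cite[\S E.2]{DZ}:
\begin{enumerate}
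\item[(Ell)] Let $h\to0$ and $\lambda\to e\in\R$. If $w$ is polynomially bounded, $(P-\lambda)w=0$ in $U$, and $\WFh(w)$ misses $T^*U\cap\{p=e\}$, then $\|w\|_{L^2(L)}=\Oh(h^\infty)$.
\end{enumerate}

Cut $X$ into
\[
Z_0=\{x<3\},\qquad Z_1=\{x\ge3\},
\]
so that $L^2(X)=L^2(Z_0)\oplus L^2(Z_1)$. Choose smooth functions $\chi_j$ of $x$, with values in $[0,1]$, supported in $X_j$ and equal to $1$ near $\overline{Z_j}$. Then $d\chi_0$ has compact support in $\{3<x<4\}$, and $d\chi_1$ has compact support in $\{1<x<3\}$. We may therefore define
\[
A_j=[P,\chi_j]S_j\colon L^2(Z_j)\to L^2(Z_{1-j}),\qquad\lambda\in\Omega\cup D.
\]

On $Y$ we have
\begin{equation}\label{e:local}
PS_ju=\lambda S_ju+u
\end{equation}
in the sense of distributions, first for $\im\lambda>0$ and then on $\Omega\cup D$ by continuation. The commutator $[P,\chi_j]$ is $h$ times a first order semiclassical operator with compact support in $Y$. So \eqref{e:interior} and \eqref{e:local} show that $A_j$ is holomorphic on $\Omega$, continuous on $\Omega\cup D$, and compact (by Rellich's theorem), and that
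\begin{equation}\label{e:A}
\|A_j\|\le Cha_j,\qquad\lambda\in D.
\end{equation}

\begin{lem}\label{l:trip}
We have $\|A_0A_1\|=\Oh(h^\infty)$, uniformly for $\lambda\in D$.
\end{lem}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\lambda\in\Omega$ with $\im\lambda>0$, and let $u_j\in L^2(Z_j)$. Since $\chi_j=1$ on $Z_j$ and the weights equal $1$ on $Y$,
\[
(P-\lambda)\,\chi_j(P_j-\lambda)^{-1}\rho_ju_j=\rho\,(u_j+A_ju_j).
\]
Both $\chi_j(P_j-\lambda)^{-1}\rho_ju_j$ and the right side are in $L^2(X)$, so the former is in the domain of $P$. Apply $\rho R(\lambda)$ and add over $j$. For $f=f_0+f_1$ with $f_j\in L^2(Z_j)$, this gives
\begin{equation}\label{e:formula}
\rho R(\lambda)\rho f=\chi_0S_0u_0+\chi_1S_1u_1
\qquad\text{whenever}\qquad
\begin{pmatrix}I&A_1\\A_0&I\end{pmatrix}
\begin{pmatrix}u_0\\u_1\end{pmatrix}
=\begin{pmatrix}f_0\\f_1\end{pmatrix}.
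\end{equation}
If $I-A_0A_1$ is invertible, the system is solved by
\begin{equation}\label{e:solve}
u_1=(I-A_0A_1)^{-1}(f_1-A_0f_0),\qquad u_0=f_0-A_1u_1.
\end{equation}

By the lemma, for small $h$ we have $\|A_0A_1\|\le1/2$ on $D$. Hence $(I-A_0A_1)^{-1}$ exists and is continuous in a neighborhood of $D$ in $\Omega\cup D$. Since $A_0A_1$ is compact and holomorphic and $\Omega$ is connected, this inverse is meromorphic on $\Omega$ by the analytic Fredholm theorem \cite[Appendix C]{DZ}. Thus \eqref{e:formula} and \eqref{e:solve} provide the continuation.

For $\lambda\in D$ and $\|f\|=1$, \eqref{e:A} and $ha_j\ge1$ give $\|u_1\|\le Cha_0$, and then $\|u_0\|\le Ch^2a_0a_1$. Consequently
\[
\|\rho R(\lambda)\rho f\|\le a_0\|u_0\|+a_1\|u_1\|\le Ch^2a_0^2a_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:trip}]
If the lemma fails, then for some $M$ and along some sequence $h\to0$ there are $\lambda\in D$ and unit vectors $f\in L^2(Z_1)$ with $\|A_0A_1f\|\ge h^M$. Passing to a subsequence, we may assume $\lambda\to e\in[-E,E]$.

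The functions $v=A_1f$ and $w=S_0v$ are polynomially bounded, and $v$ is supported in $\supp d\chi_1$. So $(P-\lambda)w=0$ in $U=\{3<x<4\}$, by \eqref{e:local}. As $[P,\chi_0]w=A_0A_1f$ is not $\Oh(h^\infty)$, \eqref{e:interior} and (Ell) yield a point $q\in\WFh(w)\cap T^*U$ with $p(q)=e$. By (0-OG), the backward $P_0$-bicharacteristic from $q$ contains a point $q'\in\WFh(v)$. Since $v=[P,\chi_1]S_1f$, we have
\[
1<x(q')<3,\qquad p(q')=e,\qquad q'\in\WFh(S_1f).
\]

By \eqref{e:convex}, along a bicharacteristic in $X_0$ the function $\dot x$ can pass through zero only from positive to negative values. Consider its sign at $q'$.

If $\dot x(q')\le0$, then $x$ is nonincreasing along the forward $P_0$-bicharacteristic from $q'$. This curve stays in $Z_0$, so it cannot reach $q$, a contradiction.

If $\dot x(q')>0$, then $x\le x(q')$ along the backward $P_1$-bicharacteristic from $q'$ for as long as it is in $X_1$, and by \eqref{e:noreturn} it does not come back once it has left. This curve avoids $Z_1$, which contains both $K$ and $\supp f$. So (1-OG) gives $q'\notin\WFh(S_1f)$, again a contradiction.
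\end{proof}

\begin{rem}
Convexity served only to show that, from each point over $\{1<x<3\}$ with energy in $[-E,E]$, either the forward $P_0$-bicharacteristic or the backward $P_1$-bicharacteristic avoids $Z_1$. This property can replace \eqref{e:convex} and \eqref{e:noreturn}. A corresponding observation is made at the end of \cite[\S2]{DV}.
\end{rem}

\section{Applications}\label{s:apps}

\begin{proof}[Proof of Theorem~\ref{t:intro}]
The continuation and the bound are Theorem~\ref{t:main} with $a_0=C/h$. If $f$ is supported in $K$, then $f_0=0$, so \eqref{e:solve} and Lemma~\ref{l:trip} give $\|u_1-f\|=\Oh(h^\infty)\|f\|$. On $K$ we have $\chi_0=0$ and $\chi_1=\rho=\rho_1=1$. Hence \eqref{e:formula} and \eqref{e:model} give
\[
\one_KR(\lambda)f=\one_KS_1u_1=\one_KS_1f+\Oh(h^\infty)\|f\|.\qedhere
\]
\end{proof}

The last step does not use $a_0=C/h$, and its conclusion can also be read off from the parametrix in \cite{DV}.

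Checking the assumptions of \S\ref{s:main} for particular ends and trapped sets is a separate task, which is the subject of \cite[\S\S4--5]{DV} and is not repeated here. The resolvent estimates, wave expansions and local smoothing estimates of \cite[\S6]{DV} use the gluing theorem only through its statement, so the proof above can be substituted there. Obstacles in $\{x>4\}$ need no change in the argument: if $P$ and $P_1$ carry the same Dirichlet condition, then $\chi_1(P_1-\lambda)^{-1}\rho_1u_1$ still lies in the domain of $P$.

\begin{thebibliography}{Ga+}

\bibitem[CS]{CS} X.-C. Cai and M. Sarkis, \emph{A restricted additive Schwarz preconditioner for general sparse linear systems}, SIAM J. Sci. Comput. \textbf{21} (1999), 792--797.

\bibitem[CD]{CD} T. J. Christiansen and K. Datchev, \emph{Resolvent estimates on asymptotically cylindrical manifolds and on the half line}, arXiv:1705.08969.

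\bibitem[C]{C} H. Christianson, \emph{High-frequency resolvent estimates on asymptotically Euclidean warped products}, arXiv:1303.6172.

\bibitem[D]{D} K. Datchev, \emph{Resonance free regions for nontrapping manifolds with cusps}, arXiv:1210.7736.

\bibitem[DV]{DV} K. Datchev and A. Vasy, \emph{Gluing semiclassical resolvent estimates via propagation of singularities}, Int. Math. Res. Not. IMRN (2012), no.~23, 5409--5443; arXiv:1008.3964.

\bibitem[DZ]{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical theory of scattering resonances}, Graduate Studies in Mathematics \textbf{200}, Amer. Math. Soc., 2019.

\bibitem[Ga+]{Ga+} J. Galkowski, S. Gong, I. G. Graham, D. Lafontaine and E. A. Spence, \emph{Convergence of overlapping domain decomposition methods with PML transmission conditions applied to nontrapping Helmholtz problems}, arXiv:2404.02156.

\bibitem[G+]{G+} S. Gong, M. J. Gander, I. G. Graham, D. Lafontaine and E. A. Spence, \emph{Convergence of parallel overlapping domain decomposition methods for the Helmholtz equation}, arXiv:2106.05218.

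\bibitem[NZ]{NZ} S. Nonnenmacher and M. Zworski, \emph{Quantum decay rates in chaotic scattering}, Acta Math. \textbf{203} (2009), 149--233.

\bibitem[SZ]{SZ} J. Sj\"ostrand and M. Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. \textbf{4} (1991), 729--769.

\bibitem[V]{V} A. Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces} (with an appendix by S. Dyatlov), Invent. Math. \textbf{194} (2013), 381--513.

\bibitem[W]{W} W. Wang, \emph{Resolvent estimate for asymptotically hyperbolic surfaces without evenness assumption}, arXiv:2609.14914.

\bibitem[WZ]{WZ} J. Wunsch and M. Zworski, \emph{Resolvent estimates for normally hyperbolic trapped sets}, Ann. Henri Poincar\'e \textbf{12} (2011), 1349--1385.

\end{thebibliography}

\end{document}
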